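\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}
\newtheorem*{xrmk}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\F}{{\mathbb F}_q}
\newcommand{\E}{{\mathbb E}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Tr}{\mathrm{Tr}}
\renewcommand{\vec}{\underline}

\begin{document}

\title{Cyclic codes of almost every length are asymptotically bad}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been open since 1965 whether cyclic codes over a fixed finite field can have both rate and relative distance bounded away from zero. Negative answers are known for special constructions and for special lengths. In this paper we prove that the answer is negative for almost all lengths. There is a set of integers $n$ of density one, the same for all finite fields, on which every cyclic code of rate bounded away from zero has relative distance at most $\exp(-c\log\log n/\log\log\log n)$, where $c>0$ depends on the field. This includes repeated-root codes, and it holds for all abelian group codes. Under the generalized Riemann hypothesis the bound improves to $\exp(-(\log n)^{\alpha})$ for any $\alpha<1$. The proof decomposes a code of composite length by the Chinese Remainder Theorem and finds in it a product of many shorter codes. The problem remains open for the exceptional lengths, which include the primes.
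\end{abstract}

\section{Introduction}\label{sec1}

Cyclic codes are among the most widely used error-correcting codes, and at moderate lengths many of the best known codes are cyclic. Their behaviour at large lengths is much less understood. A sequence of $[n,k,d]$ codes over the finite field $\F$ with $n\to\infty$ is called \emph{asymptotically good} if $k/n$ and $d/n$ are both bounded away from zero. In 1965 Assmus, Mattson and Turyn \cite{AMT} asked whether there is such a sequence of cyclic codes.

The known negative results are of two kinds. Those of the first kind rule out a construction, such as BCH codes \cite{LW} or affine-invariant codes \cite{Kas}. Those of the second kind rule out all cyclic codes of certain lengths. Berman \cite{Ber} did this for lengths whose prime factors lie in a fixed finite set. Babai, Shpilka and \v{S}tefankovi\v{c} \cite{BSS} allowed the prime factors to grow, provided that all of them stay small compared with the length. Castagnoli, Massey, Schoeller and von Seemann \cite{CMSS} treated lengths divisible by a high power of the characteristic. Mart\'inez-P\'erez and Willems \cite{MW} found further bad classes, and gave reduction arguments suggesting that prime lengths are the essential case. In the other direction, Evra, Kowalski and Lubotzky \cite{EKL} gave heuristic reasons to expect good cyclic codes of some prime lengths. To our knowledge, no earlier result applies to a set of lengths of density one.

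In this paper we answer the question for almost all lengths. Fix $q$ and $0<\alpha<1$, and write
\[L(n):=\frac{\log\log n}{\log\log\log n}.\]
For all $n$ outside a set of density zero, every cyclic $[n,k,d]$ code over $\F$ satisfies the implications in the table below, where $c>0$ depends only on $\alpha$ and GRH is the generalized Riemann hypothesis (Theorems \ref{thm5} and \ref{thm6} in Section \ref{sec5}).

\begin{center}
\begin{tabular}{|c||c|c|}
\hline
Hypothesis & If $k/n$ is at least & then $d/n$ is at most\\
\hline\hline
none & $\exp(-(\log n)^{\alpha})$ & $\exp(-cL(n)/q^2)$\\
\hline
GRH & $\exp(-cL(n))$ & $\exp(-(\log n)^{\alpha})$\\
\hline
\end{tabular}
\end{center}

In particular, the lengths that carry a cyclic code of given positive rate and relative distance have density zero. For comparison, primitive binary BCH codes of fixed rate have $d/n$ of order $1/\log n$ \cite{Berl}. So under GRH a typical length admits no cyclic code of that rate with a comparable distance. We do not settle the original question in full: our method says nothing about prime lengths, or in general about the lengths $q^m-1$.

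Our starting point is the method of Xiong \cite{Xiong}, who extends the ground field and splits a cyclic code of composite length into shorter components by the Chinese Remainder Theorem. Xiong uses this to estimate the minimum distance of the codes of Ding \cite{Ding}, and to explain why some of them have small distance. Related decompositions, and products of cyclic codes of coprime lengths, go back to \cite{BW,Goe,Jen}. We apply the splitting at many primes at once. If the Frobenius map acts independently at these primes, then every large code contains a product with one factor for each prime (Theorem \ref{thm1} in Section \ref{sec2}). This gives two upper bounds on the distance (Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec3}). We then show that a typical integer $n$ has at least a constant multiple of $L(n)$ such primes (Theorem \ref{thm4} in Section \ref{sec4}). That step uses arguments familiar from the study of Carmichael's function \cite{EPS}. Section \ref{sec5} combines these results, and Section \ref{sec6} lists two open problems.

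\section{Product subcodes of codes of composite length}\label{sec2}

We begin with notation. Let $G$ be an abelian group of order $n$. An \emph{abelian code} of length $n$ over $\F$ is an ideal $\C$ of the group algebra $\F[G]$. The weight $\wt(c)$ of an element $c$ is the number of its nonzero coefficients. When $G$ is cyclic, $\F[G]=\F[x]/(x^n-1)$ and we recover the cyclic codes. We do not assume that $\gcd(n,q)=1$. We write $\ord_b(Q)$ for the multiplicative order of $Q$ modulo $b$, and $\E$ for an algebraic closure of $\F$.

In this section and the next, we work under the following assumptions:
\begin{itemize}
\item[2.1)] $\C\subset\F[G]$ is a nonzero abelian $[n,k,d]$ code, and $Q$ is a power of $q$;
\item[2.2)] $p_1,\ldots,p_t$ are distinct primes with $p_j\mid n$, $p_j^2\nmid n$ and $p_j\nmid q$; we put $m:=p_1\cdots p_t$, and $h$ is the largest divisor of $n/m$ coprime to $q$;
\item[2.3)] the orders $s_0:=\ord_h(Q)$ and $s_j:=\ord_{p_j}(Q)$ $(1\le j\le t)$ are pairwise coprime.
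\end{itemize}
We put
\[\sigma:=\sum_{j=1}^t\frac1{p_j},\qquad e_j:=\frac{p_j-1}{s_j}.\]

By 2.2) we have $G\cong H\times\Z_{p_1}\times\cdots\times\Z_{p_t}$ with $|H|=n/m$. Hence
\[\E[G]=\E[H]\otimes R_1\otimes\cdots\otimes R_t,\qquad R_j:=\E[x_j]/(x_j^{p_j}-1),\]
and the weight of a pure tensor is the product of the weights of its factors. Let $\theta_j\in\E$ have order $p_j$. The primitive idempotents of $R_j$ are
\[\varepsilon_{j,a}:=\frac1{p_j}\sum_{i=0}^{p_j-1}\theta_j^{-ai}x_j^i\qquad(a\in\Z_{p_j}).\]
They form a basis of $R_j$, their sum is $1$, and $x_j\varepsilon_{j,a}=\theta_j^a\varepsilon_{j,a}$. For $\vec a=(a_1,\ldots,a_t)\in\prod_j\Z_{p_j}$ we write $\varepsilon_{\vec a}:=\varepsilon_{1,a_1}\otimes\cdots\otimes\varepsilon_{t,a_t}$.

The orbits of multiplication by $Q$ on $\Z_{p_j}$ are the $Q$-cyclotomic cosets. Apart from $\{0\}$ there are $e_j$ of them, each of size $s_j$.

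\begin{defn}
A \emph{box} is a set $O_1\times\cdots\times O_t$, where each $O_j$ is a $Q$-cyclotomic coset modulo $p_j$. The box is \emph{full} if $O_j\ne\{0\}$ for all $j$.
\end{defn}

\begin{thm}\label{thm1}
Assume 2.1)--2.3), and let $\bar\C\subset\E[G]$ be the $\E$-span of $\C$. Then:
\begin{itemize}
\item[1)] $\bar\C$ is an ideal of dimension $k$ and minimum distance $d$.
\end{itemize}
Moreover, there is $u\in\E[H]$ with $\wt(u)=n/m$ such that the set
\[S:=\{\vec a: u\otimes\varepsilon_{\vec a}\in\bar\C\}\]
has the following properties:
\begin{itemize}
\item[2)] $|S|\ge km/n$;
\item[3)] $S$ is a union of boxes;
\item[4)] $S$ contains at least $(k/n-\sigma)\,e_1\cdots e_t$ full boxes.
\end{itemize}
\end{thm}

\begin{proof}
1). Clearly $\bar\C$ is an ideal of dimension $k$ containing $\C$. Each word of $\bar\C$ can be written as $\sum_i\beta_ic_i$ with $c_i\in\C$ and with $\beta_i\in\E$ linearly independent over $\F$. Its support is the union of the supports of the $c_i$. So the minimum distance is $d$.

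2). Write $H=H_0\times H_1$, where $|H_1|=h$ and $|H_0|$ is a power of the characteristic. There are exactly $h$ homomorphisms $\psi:H\to\E^*$, and they are all trivial on $H_0$. For each of them put
\[f_\psi:=\frac1h\sum_{g\in H_1}\psi(g)^{-1}g,\qquad u_\psi:=\sum_{g\in H}\psi(g)^{-1}g,\qquad S_\psi:=\{\vec a: u_\psi\otimes\varepsilon_{\vec a}\in\bar\C\}.\]
The elements $f_\psi\otimes\varepsilon_{\vec a}$ are orthogonal idempotents with sum $1$, and each generates an ideal of dimension $|H_0|$. Therefore
\[\bar\C=\bigoplus_{\psi,\vec a}\bar\C_{\psi,\vec a},\qquad \bar\C_{\psi,\vec a}:=(f_\psi\otimes\varepsilon_{\vec a})\,\bar\C,\qquad \dim\bar\C_{\psi,\vec a}\le|H_0|.\]

Suppose that $\bar\C_{\psi,\vec a}\ne0$. The elements of $H$ act on this space by commuting operators, so they have a common eigenvector $v\otimes\varepsilon_{\vec a}$ with $v\in\E[H]$. The eigenvalues define a homomorphism $H\to\E^*$ which agrees with $\psi$ on $H_1$, and so equals $\psi$. The equations $gv=\psi(g)v$ for $g\in H$ force $v$ to be a scalar multiple of $u_\psi$. Hence $\vec a\in S_\psi$. It follows that
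\[k\le|H_0|\sum_\psi|S_\psi|\le|H|\max_\psi|S_\psi|.\]
We take $u:=u_\psi$ for a $\psi$ attaining the maximum. Then $\wt(u)=|H|=n/m$, and 2) holds.

3). Let $\tau$ raise every coefficient of an element of $\E[G]$ to the $Q$-th power. Since $\bar\C$ has a basis in $\F[G]$, we have $\tau(\bar\C)=\bar\C$. Also
\[\tau(u_\psi\otimes\varepsilon_{\vec a})=u_{\psi^Q}\otimes\varepsilon_{Q\vec a}.\]
Let $\vec a\in S$ and let $i_1,\ldots,i_t\ge0$ be arbitrary integers. By 2.3) and the Chinese Remainder Theorem, there is $i\ge0$ with $i\equiv0\pmod{s_0}$ and $i\equiv i_j\pmod{s_j}$ for all $j\ge1$. Then $Q^i\equiv1\pmod h$, so $\psi^{Q^i}=\psi$. Applying $\tau^i$ to $u\otimes\varepsilon_{\vec a}$ gives
\[(Q^{i_1}a_1,\ldots,Q^{i_t}a_t)\in S.\]
Thus $S$ contains the box through $\vec a$.

4). At most $\sigma m$ vectors $\vec a$ have a zero coordinate. By 2) and 3), the full boxes in $S$ cover at least $(k/n-\sigma)m$ vectors. Each of them has $s_1\cdots s_t\le m/(e_1\cdots e_t)$ elements, and 4) follows.
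\end{proof}

\begin{xrmk}
The freedom to choose $Q\ne q$ is useful. The orders of $q$ modulo different primes often share the factor $2$, and for primes $p_j\equiv3\pmod4$ the choice $Q=q^2$ removes this factor.
\end{xrmk}

\section{Two upper bounds on the minimum distance}\label{sec3}

We keep the notation of Section \ref{sec2}. The first bound uses one full box and applies Plotkin's averaging argument to each factor.

\begin{thm}\label{thm2}
Assume 2.1)--2.3). If $k/n>\sigma$, then
\[\frac dn\le\prod_{j=1}^t\frac{1-Q^{-1}}{1-Q^{-s_j}}.\]
In particular, if also $p_j>Q$ for all $j$, then
\[\frac dn\le\left(\frac Q{Q+1}\right)^t\le\exp\left(-\frac t{2Q}\right).\]
\end{thm}

\begin{proof}
By Theorem \ref{thm1}, the set $S$ contains a full box $O_1\times\cdots\times O_t$. Fix $j$ and $a\in O_j$, and write $s=s_j$, so that $\theta_j\in\FF_{Q^s}$. Let $\Tr$ be the trace from $\FF_{Q^s}$ to $\FF_Q$. For $\beta\in\FF_{Q^s}^*$ consider
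\[c_\beta:=\sum_{i=0}^{p_j-1}\Tr(\beta\theta_j^{-ai})\,x_j^i=p_j\sum_{l=0}^{s-1}\beta^{Q^l}\varepsilon_{j,aQ^l}.\]
The second expression shows that $c_\beta$ is a nonzero element of the span of $\{\varepsilon_{j,b}:b\in O_j\}$. By the first, each coefficient of $c_\beta$ is nonzero for exactly $Q^s-Q^{s-1}$ of the $Q^s-1$ values of $\beta$. So one of these words, say $c_j$, satisfies
\[\wt(c_j)\le p_j\,\frac{1-Q^{-1}}{1-Q^{-s_j}}.\]

The word $u\otimes c_1\otimes\cdots\otimes c_t$ is nonzero. It is a linear combination of words $u\otimes\varepsilon_{\vec a}$ with $\vec a$ in the box, so it lies in $\bar\C$. Its weight is $(n/m)\prod_j\wt(c_j)$, which proves the first bound.

If $p_j>Q$, then $s_j\ge2$, so the $j$-th factor is at most $Q/(Q+1)\le e^{-1/(2Q)}$.
\end{proof}

The second bound uses many full boxes, and combines their words so that they cancel at most positions. It is much stronger when the indices $e_j$ are small.

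\begin{thm}\label{thm3}
Assume 2.1)--2.3). If
\[\frac kn>\sigma+\prod_{j=1}^t\left(1-\frac1{e_j}\right),\]
then $d/n\le2\sigma$.
\end{thm}

\begin{proof}
For each cyclotomic coset $O\ne\{0\}$ modulo $p_j$, put
\[v_{j,O}:=(1-x_j)\sum_{a\in O}\varepsilon_{j,a}=\sum_{a\in O}(1-\theta_j^a)\,\varepsilon_{j,a}.\]
These $e_j$ elements are linearly independent. Let $V_j\subset R_j$ be their span. Since $(1-x_j)\varepsilon_{j,0}=0$, we have $\sum_Ov_{j,O}=1-x_j$. So the line $W_j:=\E\cdot(1-x_j)$ lies in $V_j$. Consider the natural map
\[\pi:V_1\otimes\cdots\otimes V_t\longrightarrow(V_1/W_1)\otimes\cdots\otimes(V_t/W_t).\]
Its target has dimension $\prod_j(e_j-1)$, and
\[\ker\pi=\sum_{j=1}^tV_1\otimes\cdots\otimes W_j\otimes\cdots\otimes V_t.\]
In the $j$-th summand, $x_j$ occurs only with the exponents $0$ and $1$, which leaves $2m/p_j$ monomials. Hence every element of $\ker\pi$ has weight at most $2\sigma m$.

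Let $U$ be the span of the tensors $v_{1,O_1}\otimes\cdots\otimes v_{t,O_t}$, where $O_1\times\cdots\times O_t$ runs over the full boxes in $S$. These tensors are linearly independent, and $u\otimes U\subset\bar\C$. By Theorem \ref{thm1} and the hypothesis,
\[\dim U\ge\left(\frac kn-\sigma\right)\prod_je_j>\prod_j(e_j-1).\]
So there is a nonzero $v\in U\cap\ker\pi$. The word $u\otimes v\in\bar\C$ is nonzero and has weight at most $2\sigma n$.
\end{proof}

\begin{exam}
Let $q=Q=2$ and $n=7\cdot31\cdot127=27559$. The orders $s_j$ are $3,5,7$, and $\sigma<0.19$. By Theorem \ref{thm2}, every binary cyclic code of this length with rate at least $0.19$ has $d\le4\cdot16\cdot64<0.15\,n$.
\end{exam}

\begin{exam}
Let $q=Q=2$ and $n=167\cdot263\cdot359$. The orders $s_j$ are $83,131,179$, so $e_1=e_2=e_3=2$, and $\sigma<0.013$. By Theorem \ref{thm3}, every binary cyclic code of this length with rate at least $0.14$ has $d<0.026\,n$. At rate $0.14$ the Gilbert--Varshamov bound gives linear codes with $d\ge0.28\,n$.
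\end{exam}

\section{Isolated prime factors of a typical length}\label{sec4}

We now look for primes satisfying 2.3). Let $\varphi$ denote Euler's function.

\begin{defn}
An odd prime factor $p$ of $n$ is \emph{isolated} if $p^2\nmid n$ and $(p-1)/2$ is coprime to $\varphi(n/p)$.
\end{defn}

This notion does not involve $q$, but it implies what we need for every $q$:
\begin{itemize}
\item[$(*)$] distinct isolated prime factors $p_1,\ldots,p_t$ of $n$ that do not divide $q$ satisfy 2.2) and 2.3) with $Q=q^2$.
\end{itemize}
Indeed, for $j\ge1$ the order $s_j$ of $q^2$ divides $(p_j-1)/2$, while every $s_i$ with $0\le i\le t$ and $i\ne j$ divides $\varphi(n/p_j)$.

In this section $p,p',r$ denote primes, and $A\ll B$ means $A=O(B)$. Besides Mertens' estimates we use three standard facts.
\begin{itemize}
\item[4.1)] For $3\le z\le x$, $b\le\log z$ and $\gcd(a,b)=1$,
\[\sum_{\substack{z<p\le x\\ p\equiv a\ (\mathrm{mod}\ b)}}\frac1p=\frac{\log\log x-\log\log z}{\varphi(b)}+O\left(\frac1{(\log z)^2}\right).\]
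This is the Siegel--Walfisz theorem \cite{MV} after partial summation.
\item[4.2)] Uniformly in the prime $r$ and in $x\ge16$,
\[\sum_{\substack{p\le x\\ p\equiv1\ (\mathrm{mod}\ r)}}\frac1p\ll\frac{\log\log x}r.\]
This is the Brun--Titchmarsh inequality \cite{MV} after partial summation.
\item[4.3)] (Hall \cite{Hall}.) Uniformly over multiplicative functions $f$ with $0\le f\le1$,
\[\sum_{n\le x}f(n)\ll x\prod_{p\le x}\left(1-\frac1p\right)\left(1+\frac{f(p)}p+\frac{f(p^2)}{p^2}+\cdots\right).\]
\end{itemize}

\begin{thm}\label{thm4}
For each $0<\beta<1$ there is $c_1>0$ with the following property. Let $x$ be sufficiently large, put $y:=\log\log x$ and $z:=\exp((\log x)^\beta)$, and let $y^3\le w\le e^{\sqrt y}$. Let $\PP$ be the set of primes $p\in(z,x]$ such that $(p-1)/2$ has no prime factor $\le w$. Then all but
\[O\left(x\exp\left(-\frac{c_1y}{\log w}\right)+\frac{xy^2}w\right)\]
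of the integers $n\le x$ have at least $c_1y/\log w$ isolated prime factors in $\PP$.
\end{thm}

\begin{proof}
i). We first bound $\Sigma:=\sum_{p\in\PP}1/p$ from below by Brun's pure sieve. A prime $p\in(z,x]$ lies in $\PP$ if and only if $p\equiv3\pmod4$ and $p\not\equiv1\pmod r$ for all $2<r\le w$. By Mertens' estimates,
\[T:=\sum_{2<r\le w}\frac1{r-1}=\log\log w+O(1),\qquad V:=\prod_{2<r\le w}\left(1-\frac1{r-1}\right)\gg\frac1{\log w}.\]
Let $\nu$ be the least odd integer with $\nu\ge10T$. Let $\mathcal B$ be the set of products of at most $\nu$ distinct odd primes $r\le w$, including the empty product. Every $b\in\mathcal B$ satisfies $b\le w^\nu$, and for large $x$ we have
\[4w^\nu\le\exp\left(O(\sqrt y\log y)\right)\le e^{\beta y}=\log z.\]
So 4.1) applies to each modulus $4b$, and $|\mathcal B|\le\log z$. Let $\mu$ be the M\"obius function. As $\nu$ is odd, the Bonferroni inequality gives
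\[\Sigma\ge\sum_{b\in\mathcal B}\mu(b)\sum_{\substack{z<p\le x\\ p\equiv3\ (\mathrm{mod}\ 4)\\ p\equiv1\ (\mathrm{mod}\ b)}}\frac1p=\frac{(1-\beta)y}2\sum_{b\in\mathcal B}\frac{\mu(b)}{\varphi(b)}+O\left(\frac1{\log z}\right).\]
The last sum differs from $V$ by at most
\[\sum_{i>\nu}\frac{T^i}{i!}\le\sum_{i>\nu}\left(\frac e{10}\right)^i\le e^{-\nu}\ll(\log w)^{-10}.\]
Hence there is $c_1=c_1(\beta)>0$ such that, for large $x$,
\begin{equation}\label{eq1}
\Sigma\ge\frac{7c_1y}{\log w}.
\end{equation}

ii). Let $\omega_\PP(n)$ be the number of primes in $\PP$ dividing $n$. Apply 4.3) to $f(n)=2^{-\omega_\PP(n)}$. The Euler factor at $p$ is $1-1/(2p)$ if $p\in\PP$, and is $1$ otherwise. Thus $\sum_{n\le x}f(n)\ll xe^{-\Sigma/2}$, and
\begin{equation}\label{eq2}
\#\{n\le x:\omega_\PP(n)<\Sigma/2\}\ll x\,2^{\Sigma/2}e^{-\Sigma/2}\le xe^{-\Sigma/7}.
\end{equation}

iii). Discard every $n\le x$ for which there is a prime $r>w$ such that either $r^2\mid n$, or $n$ has two distinct prime factors congruent to $1$ modulo $r$. By 4.2), the number of integers discarded is at most
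\begin{equation}\label{eq3}
x\sum_{r>w}\Bigg(\frac1{r^2}+\bigg(\sum_{\substack{p\le x\\ p\equiv1\ (\mathrm{mod}\ r)}}\frac1p\bigg)^2\Bigg)\ll x\sum_{r>w}\frac{y^2}{r^2}\ll\frac{xy^2}w.
\end{equation}

Let $n$ be one of the remaining integers, and let $p\in\PP$ divide $n$. Since $p>z>w$, we have $p^2\nmid n$. Suppose that a prime $r$ divides both $(p-1)/2$ and $\varphi(n/p)$. Then $r>w$, and either $r^2\mid n$ or $r\mid p'-1$ for some prime factor $p'\ne p$ of $n$. Both cases have been discarded. So $p$ is isolated. The theorem now follows from (\ref{eq1}), (\ref{eq2}) and (\ref{eq3}).
\end{proof}

\section{Application to codes of almost every length}\label{sec5}

\subsection{The unconditional bound}

\begin{thm}\label{thm5}
\begin{itemize}
\item[1)] For each $0<\alpha<1$ there are $c>0$ and a set $\N$ of positive integers of natural density one with the following property. If $n\in\N$ and $q\le\log n$ is a prime power, then every abelian $[n,k,d]$ code over $\F$, in particular every cyclic code, with
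\[\frac kn\ge\exp\left(-(\log n)^\alpha\right)\]
satisfies
\[\frac dn\le\exp\left(-\frac c{q^2}\cdot\frac{\log\log n}{\log\log\log n}\right).\]
Consequently, over no finite field is there an asymptotically good sequence of cyclic codes with lengths in $\N$.

\item[2)] There is an absolute constant $c'>0$ such that, for fixed $q$ and $R,\delta>0$, the number of $n\le x$ for which some abelian $[n,k,d]$ code over $\F$ has $k\ge Rn$ and $d\ge\delta n$ is
\[O_{q,R,\delta}\left(x\exp\left(-c'\sqrt{\log\log x}\right)\right).\]
\end{itemize}
\end{thm}

\begin{proof}
1). Let $\beta:=(1+\alpha)/2$, and let $c_1$ be given by Theorem \ref{thm4}. Let $\N$ be the set of $n\ge n_0(\alpha)$ having at least $c_1L(n)/3$ isolated prime factors greater than $\exp((\log n)^\beta)$. The function $L$ is eventually increasing. So Theorem \ref{thm4} with $w=y^3$ shows that $\N$ contains all but $O(x/\log\log x)$ of the integers up to $x$.

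Let $n\in\N$, and let $p_1,\ldots,p_t$ be these prime factors. Since $t\le2\log n$, for $n_0$ large we have
\begin{equation}\label{eq4}
\sigma\le2\log n\cdot\exp\left(-(\log n)^\beta\right)\le\tfrac12\exp\left(-(\log n)^\alpha\right).
\end{equation}
Hence $k/n>\sigma$. Also $p_j>(\log n)^2\ge q^2$ for all $j$. By $(*)$ we may apply Theorem \ref{thm2} with $Q=q^2$, and we obtain $d/n\le\exp(-t/(2q^2))$. This proves 1) with $c=c_1/6$.

2). Apply Theorem \ref{thm4} with $\beta=1/2$ and $w=e^{\sqrt y}$, and put $c':=\min\{c_1,1/2\}$. All but $O(xe^{-c'\sqrt y})$ of the integers $n\le x$ have $t\ge c_1\sqrt y$ isolated prime factors greater than $z$. If $x$ is large in terms of $q,R,\delta$, then
\[z>q^2,\qquad\sigma\le\frac{2\log x}z<R,\qquad\exp\left(-\frac t{2q^2}\right)<\delta.\]
By $(*)$ and Theorem \ref{thm2}, none of these lengths carries a code with $k\ge Rn$ and $d\ge\delta n$.
\end{proof}

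\begin{xrmk}
Part 2) also holds for constacyclic codes. Let $\lambda\in\F^*$ have order $\rho$. Multiplication by $(X^{n\rho}-1)/(X^n-\lambda)$ turns a $\lambda$-constacyclic $[n,k,d]$ code into a cyclic $[n\rho,k,d\rho]$ code. Every prime factor of $\varphi(n\rho/p)$ either divides $\varphi(n/p)$ or is less than $q$. So once $w>q$, the primes supplied by Theorem \ref{thm4} remain isolated in $n\rho$, and the same proof applies with $R/q$ in place of $R$.
\end{xrmk}

\subsection{The bound under GRH}

To use Theorem \ref{thm3} we need primes modulo which $q$ has large order. Here GRH means the Riemann hypothesis for Dedekind zeta functions. We use the following consequence of Hooley's method \cite{Hoo}; see Kurlberg and Pomerance \cite{KP}. Under GRH, for a fixed integer $q\ge2$, and uniformly for $X\ge16$ and $1\le w\le\log X/\log\log X$,
\begin{equation}\label{eq5}
\#\{p\le X:\ p\nmid q,\ \ord_p(q)\le p/w\}\ll_q\frac X{w\log X}+\frac{X\log\log X}{(\log X)^2}.
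\end{equation}

\begin{thm}\label{thm6}
Assume GRH. For each $0<\alpha<1$ there is $c>0$ with the following property. For every prime power $q$ there is a set $\N_q$ of natural density one such that every abelian $[n,k,d]$ code over $\F$ with $n\in\N_q$ and
\[\frac kn\ge\exp\left(-c\,\frac{\log\log n}{\log\log\log n}\right)\]
satisfies
\[\frac dn\le\exp\left(-(\log n)^\alpha\right).\]
\end{thm}

\begin{proof}
We use the notation of Theorem \ref{thm4} with $\beta=(1+\alpha)/2$ and $w=y^3$. Let $\PP'$ be the set of $p\in\PP$ with $\ord_p(q)\le p/w$. For large $x$, the estimate (\ref{eq5}) applies to every $X\ge z$. Partial summation gives
\[\sum_{p\in\PP'}\frac1p\ll_q\frac yw+\frac{\log\log z}{\log z}=o(1).\]
So only $o(x)$ integers $n\le x$ have a prime factor in $\PP'$.

Let $p\in\PP\setminus\PP'$. The index $(p-1)/\ord_p(q)$ divides $p-1$ and is less than $w$. Since $(p-1)/2$ has no prime factor $\le w$, this index is $1$ or $2$. As $(p-1)/2$ is odd, in both cases
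\begin{equation}\label{eq6}
\ord_p(q^2)=\frac{p-1}2.
\end{equation}

Let $\N_q$ be the set of $n\ge n_0(\alpha,q)$ having at least $c_1L(n)/3$ isolated prime factors that exceed $\exp((\log n)^\beta)$ and satisfy (\ref{eq6}). By the above and Theorem \ref{thm4}, this set has density one.

Let $n\in\N_q$, let $p_1,\ldots,p_t$ be these primes, and take $Q=q^2$. By $(*)$, assumptions 2.2) and 2.3) hold, and by (\ref{eq6}) we have $e_j=2$ for all $j$. The estimate (\ref{eq4}) holds as before. With $c=c_1/6$ and $n_0$ large,
\[\sigma+\prod_{j=1}^t\left(1-\frac1{e_j}\right)\le\sigma+2^{-c_1L(n)/3}<e^{-cL(n)}\le\frac kn.\]
Theorem \ref{thm3} and (\ref{eq4}) now give $d/n\le2\sigma\le\exp(-(\log n)^\alpha)$.
\end{proof}

\section{Conclusion}\label{sec6}

We have shown that a typical length has many prime factors at which the Frobenius map acts independently (Theorem \ref{thm4}), and that these primes force words of low weight into every large cyclic or abelian code (Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}). Hence asymptotically good cyclic codes, if they exist, are confined to a set of lengths of density zero (Theorem \ref{thm5}). Whether they exist at all is not decided here. Two more specific questions are the following.

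\begin{itemize}
\item[(1)] Can Theorem \ref{thm6} be proved without GRH? As a first step, can one show unconditionally that cyclic codes of fixed rate have $d=o(n/\log n)$ for almost all $n$?

\item[(2)] Can the bound in Theorem \ref{thm5}, part 2), be lowered to $O(x/(\log x)^{\eta})$ for some $\eta>0$? Any $\eta>1$ would also rule out almost all prime lengths.
\end{itemize}

\end{document}
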